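\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\CV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\CT}{\mathcal T}
\newcommand{\CG}{\mathcal G}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\KO}{\mathbf K_0}
\newcommand{\Prim}{\mathbf{Prim}}
\newcommand{\is}{\simeq}
\newcommand{\sbs}{\subset}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Top}{Top}
\numberwithin{equation}{section}

\title[THE REALIZATION PROBLEM OVER UNCOUNTABLE FIELDS]
{THE REALIZATION PROBLEM FOR VON NEUMANN REGULAR ALGEBRAS OVER UNCOUNTABLE FIELDS. CANCELLATION VERSUS INFINITESIMALS.}
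\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a countable, unperforated, conical refinement monoid with the minimum condition on principal ideals. Three conditions are shown to be equivalent: (1) $M\is\CV(R)$ for a regular algebra $R$ over some uncountable field, (2) such an algebra exists over every field, (3) each element of $M$ cancels from sums modulo its own infinitesimals. The same construction determines, in all cardinalities and over all fields, the monoids $\CV(R)$ and the pre-ordered groups $\KO(R)$ of the semiartinian, very well behaved regular rings, unit-regular or not. A dimension group of Loewy length three shows that the last result fails without the minimum condition.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The isomorphism classes of finitely generated projective modules over a regular ring $R$ form a conical refinement monoid $\CV(R)$. The \emph{Realization Problem} asks which monoids arise in this way (see \cite{Ara1}). There are two classical obstructions. One is size: Wehrung found a non-realizable monoid with $\aleph_2$ elements \cite{Weh1}. The other is the ground field. By an argument of Goodearl and Wehrung, a non-cancellative monoid with a faithful state is not realized by any regular algebra over an uncountable field \cite[Section 4]{Ara1}. Such a monoid may nevertheless be realizable over countable fields \cite{AG2}. Thus refinement does not suffice for real or complex algebras, even when the monoid is countable, and one would like to know the missing axiom.

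On the positive side, Ara, Bosa and Pardo realized all finitely generated conical refinement monoids over every field \cite{ABP}. This has recently been extended to a class of countable primely generated monoids \cite{ABCPV}. Baccella and Spinosa \cite{BS}, building on \cite{Bac}, determined $\CV(R)$ for the semiartinian, unit-regular rings which are \emph{very well behaved}, that is, whose ideals correspond to all the lower subsets of the primitive spectrum $\Prim_R$. The monoids in these results are \emph{tame}, namely direct limits of finitely generated refinement monoids \cite{AG1}. Two particular wild monoids are treated in \cite{AG2}.

The present work identifies the missing axiom and proves that it is sufficient in a class which contains wild monoids, as well as all finitely generated ones. Call $w$ \emph{infinitesimal} relative to $c$ if $nw\le c$ for all $n$, and let $\Inf(c)$ be the ideal generated by such elements. The axiom is
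\begin{equation}\tag{C}
a+c=b+c\quad\Longrightarrow\quad a\equiv b \pmod{\Inf(c)}.
\end{equation}
In the first section we prove that (C) holds in $\CV(R)$ whenever this monoid is countable and $R$ is a regular algebra over an uncountable field.

The next three sections deal with the converse. The Main Theorem (Theorem \ref{theo main}) concerns a countable, unperforated, conical refinement monoid $M$ whose principal ideals satisfy the minimum condition; for instance, $M$ may have finitely many ideals. It states that the following are equivalent: (1) $M$ is realized by a regular algebra over some uncountable field, (2) $M$ is realized by a regular algebra over every field, (3) $M$ satisfies (C). The algebra is built one ideal at a time. At each step we construct a regular ``block'' and identify its minimal idempotents with projective modules obtained earlier.

In the fifth section we apply the construction to semiartinian rings, where no countability assumption is needed. The monoids of the very well behaved ones turn out to be precisely certain explicit quotients $M(P,\Delta)$ of the monoids $M(P)$ of \cite{BS}, and unit-regularity is the case $\Delta=0$. We end with a semiartinian dimension group which is not $\KO$ of any unit-regular ring.

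We do not settle the Realization Problem for arbitrary countable monoids. The minimum condition and unperforation are used in the construction, although not in the proof that (C) is necessary.

As for notation, $0\in\BN$, the symbol $\sbs$ allows equality, and monoids are abelian and carry the algebraic preorder. An \emph{ideal} of a monoid $M$ is a submonoid $I$ which is a lower subset, and $\langle a\rangle$ is the ideal generated by $a$. We write $a\equiv b\pmod I$ if $a+x=b+y$ for some $x,y\in I$, and $M/I$ is the resulting quotient. We call $M$ \emph{unperforated} if $na\le nb$ with $n>0$ implies $a\le b$. A \emph{dimension monoid} is a conical, cancellative, unperforated refinement monoid. For a ring without identity, $\CV(R)$ is defined by means of idempotent matrices.

\section{Uncountable fields versus cancellation.}

Recall that the ideals $H$ of a regular ring $R$ correspond bijectively to the ideals $\CV(H)$ of $\CV(R)$, and that $\CV(R/H)\is\CV(R)/\CV(H)$ (see \cite[Proposition 1.4]{AGOP} for the isomorphism). The following proof is a relative form of the scalar argument of Goodearl and Menal \cite{GM}.

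\begin{theo}\label{theo nec}
Let $R$ be a regular algebra over an uncountable field $K$. If $|\CV(R)|<|K|$, then $\CV(R)$ satisfies \textup{(C)}.
\end{theo}
\begin{proof}
Let $A,B,C$ be projective modules of classes $a,b,c$, and let $\varphi\colon C\oplus A\to C\oplus B$ be an isomorphism. By passing to $\End(A\oplus B\oplus C)$ we may assume that $R$ is unital.

Take any $\alpha\in\End(C)$ and distinct $\lambda_1,\dots,\lambda_n\in K$. By regularity, the kernels and cokernels of the maps $\alpha-\lambda_i$ are finitely generated and projective. The sum of the kernels is direct, and $C$ maps onto the direct sum of the cokernels by the Chinese remainder theorem. So both direct sums are summands of $C$. Consequently an element of $\CV(R)$ which is not infinitesimal relative to $c$ is the class of the kernel or cokernel of $\alpha-\lambda$ for only finitely many $\lambda$. Let $H$ be the ideal with $\CV(H)=\Inf(c)$. Then $\alpha-\lambda$ induces an automorphism of $C/CH$, except for fewer than $|K|$ values of $\lambda$.

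Now let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the first rows of the matrices of $\varphi$ and $\varphi^{-1}$. Choose $\lambda\ne0$ such that $\alpha-\lambda$ and $\alpha'-\lambda^{-1}$ are invertible modulo $H$, and reduce all modules modulo $H$. Then $\varphi$ maps
\[
\{(x,y)\mid \alpha x+\beta y=\lambda x\}\quad\text{onto}\quad\{(x,z)\mid \alpha'x+\beta'z=\lambda^{-1}x\}.
\]
These modules project isomorphically onto $A/AH$ and $B/BH$ respectively. Hence $a\equiv b\pmod{\Inf(c)}$.
\end{proof}

\section{Well founded refinement monoids and their local ideals.}

In this section $M$ is a conical refinement monoid. We assume that it is \emph{well founded}, meaning that its principal ideals satisfy the minimum condition.

An ideal $J$ is \emph{local} if it has a largest proper ideal $J^-$. The set $\Top(J)=J\setminus J^-$ then consists of the generators of $J$, which we call its \emph{top} elements. If a top element is written as a sum, at least one summand is top. If $p,q$ are top, then $p\le nq$ for some $n$, so $p$ is a sum of elements below $q$. It follows that any finitely many top elements have a common top lower bound.

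\begin{lem}\label{lem chain}
$M$ is the union of a continuous well ordered chain of ideals $M_\alpha$, with $M_0=0$, such that $M_{\alpha+1}=M_\alpha+J$ for a local ideal $J$ with $M_\alpha\cap J=J^-$. Moreover $M_{\alpha+1}$ is the pushout of $M_\alpha$ and $J$ over $J^-$.
\end{lem}
\begin{proof}
If $M_\alpha\ne M$, let $J$ be minimal among the principal ideals not contained in $M_\alpha$. Each element of $J\setminus M_\alpha$ generates $J$, so $J$ is local with $J^-=M_\alpha\cap J$. By refinement $M_\alpha+J$ is an ideal. If $m+j=m'+j'$ with $m,m'\in M_\alpha$ and $j,j'\in J$, refinement gives
\[
m=d+x,\quad j=y+e,\quad m'=d+y,\quad j'=x+e,
\]
where necessarily $x,y\in J^-$. Thus the equality already holds in the pushout.
\end{proof}

We say that a local ideal $J$ is \emph{admissible} if it is of one of the following two types.
\begin{enumerate}
\item[(I)] There is an ideal $O\sbs J^-$ such that $J/O$ is a countable dimension monoid and every element of $O$ is below every top element of $J$.
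\item[(II)] $J$ is countable and every element of $J$ is below every top element.
\end{enumerate}
In type (I) the monoid $J/J^-$ is a quotient of $J/O$ by an ideal, so it is a dimension monoid. In type (II) the semigroup $\Top(J)$ is a group. Indeed, for top elements $p,q$ the inequality $2p\le q$ gives $q=p+r$ with $r$ top.

\begin{pro}\label{pro adm}
All local ideals of $M$ are admissible in each of the following cases:
\begin{enumerate}
\item $M$ is countable, unperforated and satisfies \textup{(C)};
\item $J/J^-\is\BN$ for every local ideal $J$.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Let $e\in\Top(J)$ and let $O$ be the set of infinitesimals relative to $e$. If $w$ is infinitesimal relative to $ke$, then $k(nw)\le ke$ for all $n$, so $w\in O$ by unperforation. It follows that $O$ is an ideal, that it does not depend on the top element $e$, and that it contains $\Inf(c)$ for every $c\in J$. If $O=J$, then $J$ has type (II).

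Otherwise $O\sbs J^-$. By (C), the conical refinement monoid $J/O$ is cancellative. It is also unperforated, because $na\le nb+o$ with $o\in O$ gives $na\le n(b+o)$ and hence $a\le b+o$. Thus $J$ has type (I).

(2) We check type (I) with $O=J^-$. Given $b\in J^-$, we show by induction on $\langle b\rangle$ that $b$ is below every $p\in\Top(J)$.

If $\langle b\rangle$ is not local, then $b$ is a sum of elements generating smaller ideals. These can be subtracted from $p$ one at a time, since each remainder is top.

Suppose that $J'=\langle b\rangle$ is local, and let $n$ be the image of $b$ in $J'/J'^-\is\BN$. As $b$ is a sum of elements below $p$, some top element of $J'$ is below $p$. By iterating we get $p=b_1+\dots+b_n+p'$ with $b_k\in\Top(J')$ and $p'\in\Top(J)$. Then $b\le b_1+\dots+b_n+c$ for some $c\in J'^-$. The inductive hypothesis gives $c\le p'$, whence $b\le p$.
\end{proof}

A monoid is \emph{separative} if $a+c=b+c$ and $c\in\langle a\rangle\cap\langle b\rangle$ imply $a=b$. By \cite[Theorem 4.5]{AGOP}, a refinement monoid is separative as soon as some ideal and the corresponding quotient are separative.

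\begin{lem}\label{lem sep}
If all local ideals of $M$ are admissible, then $M$ is separative. In particular $\Top(J)$ embeds in the Grothendieck group of $J$, for each local ideal $J$.
\end{lem}
\begin{proof}
Each factor $M_{\alpha+1}/M_\alpha\is J/J^-$ is either cancellative or a group with a zero adjoined, so it is separative. Now use induction on $\alpha$.
\end{proof}

We shall need a Bratteli diagram for $J$ relative to $J^-$. A dimension monoid is a direct limit of monoids $\BN^r$ \cite{EHS}. Hence it has \emph{Shen's property}: any homomorphism $f$ into it from $\BN^A$, with $A$ finite, factors through a homomorphism $g\colon\BN^A\to\BN^{A'}$, with $A'$ finite, such that $f(x)=f(y)$ implies $g(x)=g(y)$.

\begin{lem}\label{lem diagram}
Let $J$ be of type \textup{(I)} and set $I=J^-$. There are disjoint finite sets $A_n$ $(n\in\BN)$, indices $b_n\in A_n$, top elements $e_a$, elements $x_a\in I$ and numbers $m_{ab}\in\BN$ such that
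\begin{equation}\label{eq diagram}
e_a=x_a+\sum_{b\in A_{n+1}}m_{ab}e_b\qquad(a\in A_n),
\end{equation}
with the following properties. Here $B$ is the monoid generated by $I$ and symbols $e_a$ subject to \eqref{eq diagram}, and $\varphi\colon B\to J$ is the canonical map.
\begin{enumerate}
\item $m_{ab_{n+1}}\ge1$ for all $a\in A_n$.
\item Every element of $J$ is congruent modulo $O$ to an element of $\varphi(B)$.
\item If $\varphi(\xi)\equiv\varphi(\xi')\pmod O$, then $\xi+o=\xi'+o'$ for some $o,o'\in O$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose top elements $p_0,p_1,\dots$ representing all classes of top elements modulo $O$. Start with $A_0=\{b_0\}$ and $e_{b_0}=p_0$.

Given $A_n$, apply Shen's property to $\BN^{A_n}\to J/I$ and discard the new generators which map to zero. We obtain top elements $f_b$ $(b\in A')$ and congruences $e_a\equiv\sum_b k_{ab}f_b\pmod I$. By refinement, $e_a$ is the sum of an element of $I$ and of one element $f'$ for each occurrence of an $f_b$, where $f_b\in f'+I$. For each $b$, take a common refinement of these finitely many decompositions of $f_b$. It provides a top element $g_b$ such that all the corresponding elements $f'$ lie in $g_b+I$. Therefore $e_a\in\sum_b k_{ab}g_b+I$.

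Add $p_{n+1}$ to the family $(g_b)$. Choose a common top lower bound $e_{b_{n+1}}$ of the enlarged family, and write $g_b=e_{b_{n+1}}+g'_b$. Let $A_{n+1}$ index $e_{b_{n+1}}$ together with those $g'_b$ which are top. The other $g'_b$ belong to $I$, so substitution yields \eqref{eq diagram}. Property (1) holds because $e_a\notin I$, and (2) holds by the choice of the $p_n$.

Finally, $B$ is the direct limit of the monoids $I\oplus\BN^{A_n}$. If $\xi,\xi'$ as in (3) come from stage $n$, then at stage $n+1$ they have the form $(y,w)$ and $(y',w)$ with the same $w$. Since $J/O$ is cancellative, $y\equiv y'\pmod O$, and (3) follows.
\end{proof}

\section{Gluing regular algebras along minimal idempotents.}

By a \emph{$K$-category}, for a field $K$, we mean a small $K$-linear additive category in which idempotents split. It is \emph{regular} if each morphism $f$ has a quasi-inverse $g$, that is, $fgf=f$. We write $\CV(\CC)$ for the monoid of isomorphism classes of $\CC$. Regularity passes to direct limits, and $\CV$ commutes with them.

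If $\CC$ is regular, then $\bigoplus_{X,Y}\Hom(X,Y)$ is a regular $K$-algebra with monoid $\CV(\CC)$. If the class of an object $U$ is an order-unit, the unital algebra $\End(U)$ has the same monoid.

A set of \emph{sinks} in a regular category is a set $\Sigma$ of pairwise non-isomorphic objects whose endomorphism rings $F_s$ $(s\in\Sigma)$ are fields. By regularity there are no nonzero morphisms between distinct sinks.

We use the following theorem of Bergman \cite[Corollary 2.8]{Ber}. If $R_0$ is a finite product of fields and is a unital subring of both $R_1$ and $R_2$, then the monoid of the coproduct $R_1\amalg_{R_0}R_2$ is the pushout of $\CV(R_1)$ and $\CV(R_2)$ over $\CV(R_0)$.

\begin{lem}\label{lem glue}
Let $\CT$ and $\CC$ be regular $K$-categories and let $\Sigma$ be a set of sinks of $\CT$. For each $s\in\Sigma$ let $Y_s$ be a nonzero object of $\CC$ and let $\sigma_s\colon F_s\to\End(Y_s)$ be a unital $K$-algebra map. Then there is a regular $K$-category $\CG$, with $K$-linear functors from $\CT$ and $\CC$ which induce an isomorphism
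\[
\CV(\CG)\is\big(\CV(\CT)\oplus\CV(\CC)\big)\big/\big([s]=[Y_s]\text{ for }s\in\Sigma\big).
\]
\end{lem}
\begin{proof}
We may assume that $\Sigma\neq\emptyset$. Let $\CG_0$ be the $K$-linear category obtained from the disjoint union of $\CT$ and $\CC$ by adjoining isomorphisms $\theta_s\colon s\to Y_s$, subject to $\theta_sf=\sigma_s(f)\theta_s$ for $f\in F_s$. Let $\CG$ be its completion under finite sums and summands.

Take a finite set $\Sigma_0\sbs\Sigma$ and nonzero objects $X\in\CT$, $Y\in\CC$. With $s$ ranging over $\Sigma_0$, set
\begin{gather*}
R_0=K\times\textstyle\prod_s F_s\times K,\\
R_1=\End\big(X\oplus\textstyle\bigoplus_s s\big)\times K,\qquad
R_2=K\times\End\big(\textstyle\bigoplus_s Y_s\oplus Y\big).
\end{gather*}
The coproduct $R_1\amalg_{R_0}R_2$ has the same presentation as the category obtained by gluing these objects along $\Sigma_0$. Bergman's theorem and passage to the direct limit give the formula for $\CV(\CG)$.

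To prove regularity it is enough to consider morphisms of $\CG_0$, by \cite[Lemma 1.6]{Good}. A composite which leaves $\CC$ and returns to it does so through factors $\theta_{s'}f\theta_s^{-1}$ with $f$ in $\CT$, and each such factor is $0$ or $\sigma_s(f)$. So every morphism between objects of $\CC$ comes from $\CC$ and has a quasi-inverse. Through the maps $\theta_s$, every morphism between sums of sinks and objects of $\CC$ has a quasi-inverse as well.

Next, let $f$ be a sum of composites passing through $\CC$. If its source is in $\CT$, then $f$ begins with a morphism of $\CT$ into a finite sum of sinks. By regularity of $\CT$, that morphism factors through a split epimorphism onto a finite sum of sinks. The dual remark applies to the target. Hence $f=\iota c\pi$, where $\pi$ is a split epimorphism, $\iota$ is a split monomorphism and $c$ is of the kind just considered. Thus $f$ has a quasi-inverse.

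Any remaining morphism has the form $f=f_0+f_1$, with $f_0$ in $\CT$ and $f_1$ a sum of composites passing through $\CC$. If $g$ is a quasi-inverse of $f_0$, then $f-fgf$ is again such a sum, so it has a quasi-inverse $h$. Then $g+(1-gf)h(1-fg)$ is a quasi-inverse of $f$.
\end{proof}

The failure of cancellation will be produced by the next algebra. It is a many-variable form of the examples of Bergman \cite[Example 4.26]{Good} and of Menal and Moncasi \cite[Example 1]{MM}.

For a field $F$, let $A(F)$ consist of the $F$-linear operators on $F[t]$ which agree, on some nonzero ideal, with multiplication by an element of $F(t)$. That element is called the \emph{symbol} of the operator. The symbol is a surjective algebra map $A(F)\to F(t)$. For a polynomial $q\ne0$, let $\pi_q$ be the operator taking remainders modulo $q$. The kernel of the symbol map is the directed union of the corners $\pi_qA(F)\pi_q\is M_{\deg q}(F)$.

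Given a field $L$ and a set $\Lambda$, put $D=L(t_\lambda\mid\lambda\in\Lambda)$ and $F_\lambda=L(t_\mu\mid\mu\ne\lambda)$. Let $A_\lambda$ be $A(F_\lambda)$ in the variable $t_\lambda$. Define $T=T(L,\Lambda)$ to be the $L$-algebra of all
\[
\big(d,(\alpha_\lambda),(\beta_\lambda)\big)\in D\times\prod_\lambda A_\lambda\times\prod_\lambda A_\lambda^{\mathrm{op}}
\]
such that each $\alpha_\lambda$ and each $\beta_\lambda$ has symbol $d$ and, for almost all $\lambda$, both are equal to the scalar $d\in F_\lambda$. The projection $T\to D$ is onto. Its kernel $H$ is the direct sum of the kernels of the symbol maps, so $T$ is regular. A field extension $L\sbs L'$ induces a map $T(L,\Lambda)\to T(L',\Lambda)$ by extension of scalars in each component.

Let $y_\lambda$ and $z_\lambda$ be the projective modules defined by the idempotent $\pi_{t_\lambda}$ in $A_\lambda$ and in $A_\lambda^{\mathrm{op}}$ respectively; we use the same letters for their classes. They are sinks with endomorphism field $F_\lambda$, and they freely generate $\CV(H)$. Call $v\in\CV(T)$ \emph{cofinite} if $v+w=[T]$ for some $w\in\CV(H)$.

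\begin{lem}\label{lem toeplitz}
With the above notation:
\begin{enumerate}
\item $\CV(T)$ is generated by the sinks and the cofinite elements.
\item If $v$ is cofinite, then every element of $\CV(H)$ is below $v$, and $v+y_\lambda=v+z_\lambda$ for all $\lambda$.
\item $\KO(T)$ is presented by the generators $[T],y_\lambda,z_\lambda$ and the relations $y_\lambda=z_\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By regularity, $\CV(T)$ is generated by the classes of the idempotents $\varepsilon\in T$. Since $T/H$ is a field, either $\varepsilon\in H$ or $1-\varepsilon\in H$.

(2) The element $v$ is the class of $1-\varepsilon$ for an idempotent $\varepsilon\in H$. In any given component, $\varepsilon$ lies in corners defined by idempotents $\pi_q$ of arbitrarily large rank. The differences $\pi_q-\varepsilon$ prove the first assertion.

For a nonzero polynomial $p\in L[t_\lambda\mid\lambda\in\Lambda]$, let $u_p\in T$ act in every component as multiplication by $p$, and let $u'_p\in T$ act as the Euclidean quotient by $p$. These elements are quasi-inverses of each other, and
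\begin{equation}\label{eq index}
[1-u_pu'_p]=\sum_\lambda\deg_{t_\lambda}(p)\,y_\lambda,\qquad
[1-u'_pu_p]=\sum_\lambda\deg_{t_\lambda}(p)\,z_\lambda.
\end{equation}
Taking $p=t_\lambda$ we get $[T]+y_\lambda=[T]+z_\lambda$. The monoid $\CV(T)$ is separative, because $\CV(H)$ and $\CV(D)$ are. So, writing $[T]=v+w$ with $w\in\CV(H)$, we can cancel $w\le v$.

(3) Consider the exact sequence $D^{\times}\to\KO(H)\to\KO(T)\to\BZ\to0$, where $D^\times=\mathbf K_1(D)$. The group $D^\times$ is generated by the nonzero polynomials. The connecting map sends $p$ to the difference of the two classes in \eqref{eq index}, so its image is generated by the elements $y_\lambda-z_\lambda$.
\end{proof}

\section{The realization of well founded monoids over an arbitrary field.}

Fix a field $K$ and a well founded conical refinement monoid $M$ whose local ideals are admissible. Let $\kappa=|M|+\aleph_0$, and let $\Omega$ be an algebraically closed field of transcendence degree $\kappa$ over $K$. Every extension of $K$ of transcendence degree at most $\kappa$ embeds in $\Omega$ over $K$. The idea of using larger fields in lower ideals comes from \cite{Ara2}; here it is replaced by such embeddings into a single field.

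Say that a regular $K$-category $\CC$ has \emph{enough scalars} if each element of $\CV(\CC)$ is the class of an object $Y$ admitting a unital $K$-algebra map $\Omega\to\End(Y)$. The image of $\Omega$ need not be central.

Let $J$ be a local ideal and $I=J^-$. A \emph{block} over $I$ is a regular $\Omega$-category $\CT$, together with a set $\Sigma$ of sinks and labels $\ell(s)\in I\setminus\{0\}$, such that every $F_s$ has transcendence degree at most $\kappa$ over $K$. We set
\[
W(\CT)=\big(\CV(\CT)\oplus I\big)\big/\big([s]=\ell(s)\text{ for }s\in\Sigma\big).
\]
If $\CC$ has enough scalars and $I\sbs\CV(\CC)$, then Lemma \ref{lem glue} applies: choose $Y_s$ of class $\ell(s)$ and take for $\sigma_s$ a composite $F_s\to\Omega\to\End(Y_s)$. The glued category again has enough scalars, because its monoid is generated by $\CV(\CT)$ and $\CV(\CC)$.

\begin{pro}\label{pro typeI}
Let $J$ be of type \textup{(I)}, and assume that $I\is\CV(\CC)$ for a regular $K$-category $\CC$ with enough scalars. Then there are a block $\CT$ and an isomorphism $W(\CT)\to J$ which is the identity on $I$.
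\end{pro}
\begin{proof}
We use the notation of Lemma \ref{lem diagram}. Let $G$ be the Grothendieck group of $J$, so that $\Top(J)\sbs G$ by Lemma \ref{lem sep}. Let $\Lambda$ be the set of pairs $(y,z)$ of nonzero elements of $O$ having the same image in $G$.

\emph{Step 1: the block.} Put $L_0=\Omega$, and let $L_{n+1}=L_n(s_{n,\lambda}\mid\lambda\in\Lambda)$ with new indeterminates $s_{n,\lambda}$. Set $T_n=T(L_n,\Lambda)$. There are two $L_n$-algebra maps
\[
\tau_n\colon T_n\to T_{n+1},\qquad \sigma_n\colon T_n\to L_{n+1}.
\]
The first is extension of scalars. The second takes the symbol and substitutes $s_{n,\lambda}$ for $t_\lambda$.

Let $\CT_n$ be the category of finitely generated projective modules over the product of $T_n$ and finitely many copies of $L_n$. The factor $T_n$, as a module, is called $E_{b_n}$. The copies of $L_n$ are called $E_a$, for $a\in A_n\setminus\{b_n\}$, and $X_a$, for those $a\in A_0\cup\dots\cup A_{n-1}$ with $x_a\ne0$. Put $X_a=0$ if $x_a=0$. Define an $L_n$-linear functor $\CT_n\to\CT_{n+1}$ by
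\[
X_a\mapsto X_a,\qquad E_a\mapsto X_a\oplus\bigoplus_{b\in A_{n+1}}E_b^{m_{ab}}.
\]
We have only to say how $T_n$ acts on the image of $E_{b_n}$. That image contains a copy of $E_{b_{n+1}}$. We let $T_n$ act on this copy through $\tau_n$, and on all the remaining summands by scalars through $\sigma_n$.

The direct limit $\CT$ is a regular $\Omega$-category. The objects $y_\lambda$, $z_\lambda$ and the nonzero $X_a$ are preserved by the transition functors. They form a set of sinks of $\CT$, and their fields have transcendence degree $\kappa$ over $K$. We label them by $\ell(X_a)=x_a$ and, for $\lambda=(y,z)$, by $\ell(y_\lambda)=y$ and $\ell(z_\lambda)=z$. Write $W=W(\CT)$. By gluing $\CT$ to $\CC$ we see that $W$ is the monoid of a regular category, so it has refinement.

\emph{Step 2: the map $\psi\colon W\to J$.} By Lemma \ref{lem toeplitz}(3) there is a homomorphism $\chi\colon\KO(T_n)\to G$ sending $[T_n]$ to $e_{b_n}$ and the sinks to their labels. Suppose that $v+w=[T_n]$, with $w$ a sum of sinks. Then $\ell(w)\in O$ is below $e_{b_n}$, so $\chi(v)=e_{b_n}-\ell(w)$ belongs to $\Top(J)$. Therefore we get a homomorphism $\CV(T_n)\to J$ by using $\ell$ on sums of sinks and $\chi$ on all other elements. Extend it to $\CV(\CT_n)$ by $[E_a]\mapsto e_a$ and $[X_a]\mapsto x_a$.

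These maps are compatible with the transition functors. On sinks and on the $E_a$ this follows from \eqref{eq diagram}. For a cofinite $v$ as above, the two candidate images are top elements which become equal after adding $\ell(w)$, so they are equal. We obtain $\psi\colon W\to J$, which is the identity on $I$ and maps $W\setminus I$ into $\Top(J)$.

\emph{Step 3: three properties of $W$.} Let $u\in W\setminus I$, and let $\beta\colon B\to W$ be the map given by $e_a\mapsto[E_a]$, so that $\psi\beta=\varphi$. We claim:
\begin{enumerate}
\item[(a)] $u+o\in\beta(B)$ for some $o\in O$;
\item[(b)] $o\le u$ for all $o\in O$;
\item[(c)] $u+y=u+z$ whenever $y,z\in O$ have the same image in $G$.
\end{enumerate}
Property (a) follows from Lemma \ref{lem toeplitz}(1). By the same result and Lemma \ref{lem diagram}(1), the element $u$ is above a cofinite element of some $\CV(T_n)$. Since $(o,o)\in\Lambda$ for each nonzero $o\in O$, Lemma \ref{lem toeplitz}(2) gives (b). It also gives (c) when $y,z\ne0$. In the general case of (c) we may assume that $o=y+z\ne0$. Write $u=u_1+o$ by (b), and apply the previous case to $u_1$ and the pair $(y+o,z+o)$.

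\emph{Step 4: $\psi$ is bijective.} Let $p\in\Top(J)$. By Lemma \ref{lem diagram}(2) we have $p+o=\psi(u)$ for some $u\in W\setminus I$ and $o\in O$. By (b) we can write $u=u_1+o$. Then $p+o=\psi(u_1)+o$, so $p=\psi(u_1)$ by Lemma \ref{lem sep}. Thus $\psi$ is onto.

Now let $u,u'\in W\setminus I$ with $\psi(u)=\psi(u')$. By (a) and Lemma \ref{lem diagram}(3), there are $o,o'\in O$ with $u+o=u'+o'$. Refinement gives $u=d+y$ and $u'=d+z$, with $y\le o'$ and $z\le o$. Applying $\psi$ we see that $y,z\in O$, that $d\notin I$, and that $y,z$ have the same image in $G$. Hence $u=u'$ by (c).
\end{proof}

For type (II) we use a theorem of Ara and Brustenga. The monoid $M_E$ of a countable row-finite graph $E$ is generated by the vertices, subject to the relations which equate each vertex emitting some edge with the sum of the ends of the edges it emits. By \cite[Sections 2 and 4]{AB} there is a regular $\Omega$-algebra $Q$, containing the vertices as idempotents, such that the canonical map $M_E\to\CV(Q)$ is an isomorphism. Each element of $Q$ is a finite sum of products $a\gamma^*$, where $a$ is a rational series in the paths of $E$ and $\gamma^*$ is a ghost path. In particular $sQs=\Omega s$ if the vertex $s$ emits no edge. The graph below follows the familiar pattern for prescribing $\KO$ of a purely infinite graph algebra (compare \cite{Szy}).

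\begin{pro}\label{pro typeII}
If $J$ is of type \textup{(II)}, then there are a block $\CT$ and an isomorphism $W(\CT)\to J$ which is the identity on $I$.
\end{pro}
\begin{proof}
Let $G$ be the group $\Top(J)$, with neutral element $0_G$. Take vertices $w_1,w_2,\dots$, together with one sink labelled by each nonzero element of $I$. Let $F$ be the free abelian monoid on all these vertices. Choose $\psi\colon F\to J$ sending the sinks to their labels and the set of the $w_n$ onto $G$. Put $\theta(\xi)=\psi(\xi)+0_G$.

List as $\rho_1,\rho_2,\dots$ all the elements of $F$ with $\theta$-image $0_G$. For each $k$ choose one of them, $\zeta_k$, which involves $w_1,w_{2k},w_{2k+1}$. Let $E$ be the graph whose relations are
\[
w_{2k-1}=w_{2k-1}+\zeta_k,\qquad w_{2k}=w_{2k}+\zeta_k+\rho_k\qquad(k\ge1).
\]
Let $\CT$ be the category of finitely generated projective $Q$-modules. It is a block with $\CV(\CT)=M_E$, and $\psi$ induces a map $W(\CT)\to J$.

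Every vertex $x$ can be reached from every $w_n$ by a path not starting with the distinguished loop at $w_n$, so $w_n+x\le w_n$. Hence $w_n$ is above every element of $M_E$. It follows that the set $U$ of elements of $M_E$ represented by words involving some $w_n$ is a group. The homomorphism $F\to U$ given by $\xi\mapsto\xi+0_U$ kills every $\zeta_k$, and therefore every $\rho_k$.

If $\theta(\xi)=\theta(\xi')$, choose $\eta\in F$ with $\theta(\xi+\eta)=0_G$. Both $\xi+\eta$ and $\xi'+\eta$ are among the $\rho_k$, so $\xi$ and $\xi'$ have the same image in $U$. Thus $\psi$ maps $U$ bijectively onto $G$. Since $W(\CT)$ is the union of the images of $I$ and $U$, it maps bijectively onto $J$.
\end{proof}

\begin{theo}\label{theo real}
Let $M$ be a well founded conical refinement monoid, of any cardinality, whose local ideals are admissible. For every field $K$ there is a regular $K$-algebra $R$ with $\CV(R)\is M$. If $u$ is an order-unit of $M$, then $R$ can be chosen unital, with $[R]$ corresponding to $u$.
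\end{theo}
\begin{proof}
Take the chain of Lemma \ref{lem chain}. We construct a direct system of regular $K$-categories $\CC_\alpha$ with enough scalars, together with compatible isomorphisms $\CV(\CC_\alpha)\is M_\alpha$. Start with the zero category and take direct limits at limit ordinals.

Suppose that $\CC_\alpha$ is given and $M_{\alpha+1}=M_\alpha+J$. The objects of $\CC_\alpha$ whose class is in $J^-$ form a regular category with enough scalars. So Proposition \ref{pro typeI} or \ref{pro typeII} provides a block $\CT$ with $W(\CT)\is J$. Let $\CC_{\alpha+1}$ be obtained by gluing $\CT$ to $\CC_\alpha$. By Lemma \ref{lem glue}, its monoid is the pushout of $W(\CT)$ and $M_\alpha$ over $J^-$, which is $M_{\alpha+1}$.

The limit category has monoid $M$, and it yields $R$ as explained at the beginning of Section 3.
\end{proof}

We can now collect the preceding results into the main theorem.

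\begin{theo}\label{theo main}
Let $M$ be a countable, unperforated, conical refinement monoid whose principal ideals satisfy the minimum condition. The following conditions are equivalent:
\begin{enumerate}
\item $M\is\CV(R)$ for a regular algebra $R$ over some uncountable field.
\item For every field $K$ there is a regular $K$-algebra $R$ with $M\is\CV(R)$.
\item $M$ satisfies \textup{(C)}.
\end{enumerate}
When they hold, any order-unit of $M$ can be realized as the class of a unital $R$.
\end{theo}
\begin{proof}
(2)$\Rightarrow$(1) is trivial and (1)$\Rightarrow$(3) is Theorem \ref{theo nec}. The implication (3)$\Rightarrow$(2) and the last assertion follow from Proposition \ref{pro adm}(1) and Theorem \ref{theo real}.
\end{proof}

\begin{ex}
Both alternatives occur already with three ideals. Let $I$ consist of zero and the triples $(0,q,r)\in\BZ\times\BQ\times\BQ$ with $q>0$. Consider the dimension monoids
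\[
I\cup\{(k,q,r)\mid k>0\}\qquad\text{and}\qquad I\cup\{(k,q,r)\mid k>0,\ q>0\}.
\]
Let $M_1$ and $M_2$ be their quotients obtained by forgetting $r$ whenever $k>0$. An equality between two sums lifts to the dimension monoid after adjusting a forgotten coordinate, so $M_1$ and $M_2$ have refinement. Both are unperforated and non-cancellative, and in both $I$ is the only nontrivial ideal, with quotient $\BN$.

In $M_1$ the elements of $I$ are cancellable and $\Inf(c)=I$ for $c\notin I$, so $M_1$ is realizable over every field. In $M_2$ there are no nonzero infinitesimals, so $M_2$ is realizable over no uncountable field. Both are wild, since stably finite tame monoids are cancellative \cite{AG1}.
\end{ex}

\begin{re}
Theorem \ref{theo real} contains the realization theorem of \cite{ABP}. A finitely generated conical refinement monoid has finitely many ideals and is generated by prime elements \cite{Bro}. So a local ideal $J$ has a prime top element $p$, and $p$ is below every top element. The primes of $J^-$ can then be subtracted one at a time from any top element, so all of $J^-$ is below $\Top(J)$. If $2p\le p$, then $J$ has type (II). Otherwise the image of $p$ is an atom of $J/J^-$, whence $J/J^-\is\BN$ and $J$ has type (I).
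\end{re}

\section{$\CV(R)$ and $\KO(R)$ when $R$ is a semiartinian and very well behaved regular ring.}

In this section rings are unital. For a partially ordered set $P$, let $G(P)$ be the free abelian group on $P$, and let $\max(x)$ be the set of maximal elements of the support of $x\in G(P)$. Let $M(P)$ consist of those $x$ whose coefficients on $\max(x)$ are positive. It is a dimension monoid by \cite[Propositions 3.1 and 3.2]{BS}.

A \emph{system of relations} on $P$ is a family $\Delta=(\Delta_i)_{i\in P}$, where $\Delta_i$ is a subgroup of $G(\{j\mid j<i\})$ and $\Delta_j\sbs\Delta_i$ for $j\le i$. For $x,y\in M(P)$ put
\[
x\sim y\quad\Longleftrightarrow\quad\max(x)=\max(y)\ \text{ and }\ x-y\in\sum_{i\in\max(x)}\Delta_i.
\]
This is a congruence, because $\max(x+z)$ is the set of maximal elements of $\max(x)\cup\max(z)$. Denote the quotient by $M(P,\Delta)$.

\begin{theo}\label{theo semiart}
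Let $M$ be a monoid with order-unit, of any cardinality, and let $K$ be a field. The following conditions are equivalent:
\begin{enumerate}
\item $M\is\CV(R)$ for a semiartinian, very well behaved regular ring $R$.
\item The same holds with $R$ a $K$-algebra.
\item $M$ is a well founded conical refinement monoid, and $J/J^-\is\BN$ for every local ideal $J$.
\item $M\is M(P,\Delta)$, where $P$ is artinian with a finite cofinal subset and $\Delta$ is a system of relations on $P$.
\end{enumerate}
In this case $P\is\Prim_R$ and $\KO(R)\is G(P)/\sum_i\Delta_i$, the positive cone being the image of $M(P)$. The ring $R$ is unit-regular if and only if all the $\Delta_i$ are zero.
\end{theo}
\begin{proof}
We use the fact that the finitely generated lower subsets of an artinian poset satisfy the minimum condition, a consequence of K\"onig's lemma.

(2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). The ideals of $M$ correspond to the lower subsets of the artinian poset $\Prim_R$, so $M$ is well founded. Each $J/J^-$ is the monoid of a minimal ideal of a factor ring of $R$. Since that ring is semiartinian, the ideal is a homogeneous component of its socle, and $J/J^-\is\BN$.

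(3)$\Rightarrow$(2). Proposition \ref{pro adm}(2) and Theorem \ref{theo real} give a unital regular $K$-algebra $R$ with $\CV(R)\is M$. By the argument of Lemma \ref{lem chain}, every nonzero quotient of $M$ by an ideal has an ideal isomorphic to $\BN$. Hence $R$ is semiartinian. If $U$ is a simple module, each ideal $H$ with $UH=U$ contains a principal ideal with the same property, so there is a minimal such $H$. By \cite[Theorem 2.6]{BS}, the existence of these minimal ideals means that $R$ is very well behaved.

(4)$\Rightarrow$(3). Let $x_1+x_2\sim y_1+y_2$. The difference is a sum of elements $\delta_i\in\Delta_i$, where each $i$ belongs to $\max(y_1)$ or $\max(y_2)$. Adding $\delta_i$ to the corresponding $y_k$ does not change its class. We obtain an equality in $M(P)$, which can be refined. The ideal generated by the class of $x$ consists of the classes supported in the lower subset generated by $\max(x)$. So $M$ is conical and well founded, and its local ideals correspond to the elements $i\in P$. The coefficient of $i$ gives the isomorphism $J/J^-\is\BN$.

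(3)$\Rightarrow$(4). Let $(J_i)_{i\in P}$ be the local ideals, ordered by inclusion. Then $P$ is artinian. By induction on principal ideals, every element of $M$ is a sum of top elements of local ideals. Applying this to an order-unit, we see that $P$ has a finite cofinal subset.

Choose $e_i\in J_i$ with image $1$ in $J_i/J_i^-$. By induction, the Grothendieck group $G_i$ of $J_i$ is generated by the $e_j$ with $j\le i$. Let $\Delta_i$ be the kernel of $G(\{j\mid j\le i\})\to G_i$. The coefficient of $i$ factors through $G_i$, so $\Delta$ is a system of relations. By Lemma \ref{lem sep} and the proof of Proposition \ref{pro adm}(2), $\Top(J_i)$ is the set of elements of $G_i$ for which that coefficient is positive. Hence $M$ and $M(P,\Delta)$ have the same sets $\Top(J_i)$, with the same additions $\Top(J_i)\times\Top(J_j)\to\Top(J_i)$ for $j\le i$.

These data form a presentation of each of the two monoids. Indeed, given an equality between two sums of top elements, refine it and write each entry as a sum of top elements. Each original summand is then the sum of one piece generating the same ideal and of further pieces, which can be added to it one at a time. Therefore $M\is M(P,\Delta)$.

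Both $P$ and $\Prim_R$ are isomorphic to the poset of local ideals, and the formula for $\KO(R)$ is immediate. Finally, $R$ is unit-regular exactly when $M$ is cancellative \cite[Theorem 4.5]{Good}, which is the case if $\Delta=0$. Otherwise let $i$ be minimal with $\Delta_i\ne0$, and write a nonzero element of $\Delta_i$ as $y-z$, where $y,z$ have nonnegative coefficients and are supported strictly below $i$. Then $i+y\sim i+z$, while $y\not\sim z$.
\end{proof}

Every dimension monoid with order-unit and at most $\aleph_1$ elements is realized by a unit-regular algebra \cite{GH}. In view of Theorem \ref{theo semiart}, one might hope that this bound is superfluous for semiartinian monoids, that is, those whose nonzero quotients by ideals all have atoms. We conclude by showing that it is not.

The use of free sets for such a purpose is due to Wehrung \cite{Weh1,Weh2}. Kuratowski's theorem \cite{Kur} says the following. If $\Phi$ assigns a finite subset of $\omega_2$ to each two-element subset of $\omega_2$, then there is a three-element set $\tau$ with $\gamma\notin\Phi(\tau\setminus\{\gamma\})$ for all $\gamma\in\tau$.

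\begin{theo}
There is a semiartinian dimension monoid with order-unit, of Loewy length three and cardinality $\aleph_2$, which is not isomorphic to $\CV(R)$ for any regular ring $R$.
\end{theo}
\begin{proof}
Take the free abelian group on symbols $u$, $p_\alpha$ and $d_\tau$, where $\alpha\in\omega_2$ and $\tau$ ranges over the three-element subsets of $\omega_2$. Let $F\sbs\omega_2$ be finite, and let $S$ be a finite set of triples containing all triples of $F$. Let $M_{F,S}$ be the monoid generated by the independent elements
\[
d_\tau\ \ (\tau\in S),\qquad p_\alpha-\sum_{\alpha\in\tau\in S}d_\tau\ \ (\alpha\in F),\qquad
u-\sum_{\alpha\in F}p_\alpha-\sum_{\tau\in S}\big(2-|\tau\cap F|\big)d_\tau.
\]
These free monoids increase with $F$ and $S$, because $|\tau\cap F|\le2$ for $\tau\notin S$. Their union $M$ is a dimension monoid with order-unit $u$. Its atoms are the $d_\tau$, the atoms of the next quotient are the $p_\alpha$, and the last quotient is $\BN$.

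Suppose that $M\is\CV(R)$. After a Morita equivalence we may assume that $[R]=u$. Fix $\tau$, and consider the homomorphism sending $u$ to $2$, the elements $d_\tau$ and $p_\alpha$ $(\alpha\in\tau)$ to $1$, and all other symbols to $0$. It is nonnegative on $M$, so $d_\tau\not\le u-2d_\tau$. Hence the homogeneous component of the socle belonging to $d_\tau$ is a ring direct factor $c_\tau R$ of length two, where $c_\tau$ is a central idempotent.

Choose idempotents $e_\alpha\in R$ of class $p_\alpha$. Modulo the socle they generate pairwise non-isomorphic simple modules, so $e_\alpha e_\beta\in\bigoplus_\tau c_\tau R$ for $\alpha\ne\beta$. Let $\Phi(\{\alpha,\beta\})$ be the union of the finitely many $\tau$ for which $c_\tau e_\alpha e_\beta\ne0$ or $c_\tau e_\beta e_\alpha\ne0$. If $\tau$ is given by Kuratowski's theorem, the three idempotents $c_\tau e_\alpha$ $(\alpha\in\tau)$ are pairwise orthogonal. They are nonzero, since $d_\tau\le p_\alpha$. This is impossible in a ring of length two.
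\end{proof}

\end{document}
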